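\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,mathtools,enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\lvert#1\rvert}
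\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}

\title{Lacunary independence without atorality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37A44; Secondary: 11C08, 22D40, 37A25, 37A35, 43A46.}
\keywords{Algebraic action, lacunary polynomial, toral polynomial, completely positive entropy, Riesz product, multiple mixing}

\begin{abstract}
Lind and Schmidt proved a divisibility theorem and a lacunary independence theorem for atoral Laurent polynomials, and asked whether atorality is needed. We answer the question for both theorems.

Lacunary independence does not need it. Suppose that an integer Laurent polynomial in $d$ variables has no generalised cyclotomic factor and divides a sum of widely separated blocks. We show that it divides every block. The separation required is linear in the degrees and logarithmic heights of the blocks, and does not depend on their number. Consequently, an algebraic $\Z^d$-action is lacunarily independent if and only if it has completely positive entropy, which extends a 1982 theorem of Lind from $d=1$ to every $d$. Under the descending chain condition, these actions are exponentially mixing of all orders, at a rate independent of the order.

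The divisibility theorem, which concerns two blocks of arbitrary degree, fails for every irreducible toral polynomial. It therefore characterises atorality.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Lacunary independence and the divisibility problem}

Let $\alpha$ be an ergodic automorphism of a compact metrizable abelian group, and fix finitely many nontrivial characters. Lind \cite{Li82a} proved that a nonempty product of iterates of these characters is never trivial if the times of iteration are far enough apart. The gap between the times does not depend on how many factors the product has. This uniformity, called \emph{lacunary independence}, is what allows trigonometric polynomials sampled along a sparse arithmetic progression to be treated as independent random variables. Lind used it to prove exponential recurrence, and it also provides the dissociate sets on which Riesz products are built.

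For $d$ commuting automorphisms, the dual group is a module over
$R_d\coloneqq\Z[x_1^{\pm1},\ldots,x_d^{\pm1}]$, and the question becomes one about divisibility of lacunary polynomials. Mixing is no longer a sufficient hypothesis: in $R_2/(2,1+x_1+x_2)$ one has $1+x_1^{2^k}+x_2^{2^k}=0$ for every $k$. The known positive results concern the modules $R_d/(f)$ and depend on the \emph{unitary variety}
\begin{equation*}
U(f)\coloneqq\{z\in\bS^d:f(z)=0\},\qquad \bS\coloneqq\{z\in\C:\abs z=1\}.
\end{equation*}
Following Lind, Schmidt, and Verbitskiy \cite{LSV13}, an irreducible $f\in R_d$ is \emph{toral} if it divides every element of $R_d$ that vanishes on $U(f)$, and \emph{atoral} otherwise. They showed that $f$ is toral exactly when $U(f)$ has dimension $d-1$, and that the action dual to $R_d/(f)$ has nonzero summable homoclinic points exactly when $f$ is atoral. Salem polynomials are toral, and so is
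\begin{equation}\label{eq:example}
3+x_1+x_1^{-1}+x_2+x_2^{-1}.
\end{equation}

Fan, Schmidt, and Verbitskiy \cite{FSV24} used summable homoclinic points to construct Riesz products for atoral $f$; the toral case with $d\ge2$ remained open. Lind and Schmidt \cite{LS24} proved that every irreducible atoral $f$ has the following \emph{divisibility property}, where $\norm{p}_\infty$ is the largest absolute value of a coefficient of $p$.
\begin{enumerate}[label=\rm{(D)}]
\smallskip
\item\label{D} For every $H$ there is $M$ such that, if $p,q\in R_d$ satisfy $\norm p_\infty,\norm q_\infty\le H$ and $\dist(\supp p,\supp q)\ge M$, and $f$ divides $p+q$, then $f$ divides both $p$ and $q$.
\smallskip
\end{enumerate}
They deduced lacunary independence for $R_d/(f)$, and left open whether their results hold without atorality. The gap theorems used in the factorisation of sparse polynomials \cite{Le99,AKS07} do not decide this, because the gaps they require grow with the number of terms.

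The two results turn out to behave differently. Lacunary independence holds whenever entropy allows it (Theorems~\ref{thm:poly} and~\ref{thm:module}), whereas \ref{D} fails for every irreducible toral polynomial (Theorem~\ref{thm:sharp}).

\subsection{Setting and main results}

For $n\in\Z^d$ we write $\abs n\coloneqq\max_i\abs{n_i}$ and $x^n\coloneqq x_1^{n_1}\cdots x_d^{n_d}$. A set $S\subseteq\Z^d$ is \emph{$M$-separated} if $\abs{s-t}\ge M$ for all distinct $s,t\in S$. For $L\ge1$, a polynomial $p\in R_d$ has \emph{size at most $L$} if
\begin{equation*}
\supp p\subseteq[-L,L]^d\quad\text{and}\quad\norm p_\infty\le e^L.
\end{equation*}
A \emph{generalised cyclotomic polynomial} is one of the form $\pm x^n\Phi(x^v)$, where $\Phi$ is a cyclotomic polynomial in one variable and $v\ne0$.

We start with the statement for polynomials.

\begin{thmx}[Divisibility of separated blocks]\label{thm:poly}
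Let $f\in R_d$ be nonzero and not divisible by any generalised cyclotomic polynomial. There is a constant $C_f$ with the following property. Suppose that $L\ge1$, that $S\subseteq\Z^d$ is finite and $C_fL$-separated, and that $p_s\in R_d$ has size at most $L$ for each $s\in S$. If $f$ divides $\sum_{s\in S}x^sp_s$, then $f$ divides every $p_s$.
\end{thmx}

\begin{rem}
The hypothesis on $f$ is necessary. If $f=\Phi(x^v)h$, then $f$ divides $x^{Nv}h-h$ for arbitrarily large $N$, but does not divide $h$. The separation must also be at least linear in $L$ when $f$ is not a unit, as shown by $p_0=x^s$ and $p_s=-1$ with $\abs s=\lfloor L\rfloor$.
\end{rem}

An \emph{algebraic $\Z^d$-action} is an action $\alpha$ of $\Z^d$ by continuous automorphisms of a compact metrizable abelian group $X$. We write $m_X$ for normalised Haar measure, $\cM$ for the dual group in additive notation, and $\chi_a$ for the character given by $a\in\cM$. The rule $\chi_{x^na}=\chi_a\circ\alpha^n$ makes $\cM$ an $R_d$-module. The action has \emph{completely positive entropy} if every nontrivial measurable factor of $(X,m_X,\alpha)$ has positive entropy.

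\begin{definition}\label{def:LI}
The action $\alpha$ is \emph{lacunarily independent} if for every finite set $E\subseteq\cM$ there is $M\in\N$ such that, for every finite $M$-separated set $S\subseteq\Z^d$ and all choices of $a_s\in E$, the relation $\sum_{s\in S}x^sa_s=0$ forces $a_s=0$ for every $s\in S$.
\end{definition}

\begin{thmx}[Lacunary independence and entropy]\label{thm:module}
For an algebraic $\Z^d$-action $\alpha$ on $X$, the following are equivalent:
\begin{enumerate}[label=\rm{(\roman*)}]
\smallskip
\item $\alpha$ has completely positive entropy;
\smallskip
\item $\alpha$ is lacunarily independent;
\smallskip
\item for every nonempty open set $U\subseteq X$ there is $c>0$ such that, for every finite $F\subseteq\Z^d$,
\begin{equation*}
m_X\{\xi\in X:\alpha^n\xi\notin U\text{ for all }n\in F\}\le e^{-c\abs F}.
\end{equation*}
\end{enumerate}
\end{thmx}

When $d=1$, condition (i) is equivalent to ergodicity, and one recovers Lind's theorems on lacunary independence and exponential recurrence. For general $d$, Theorem~\ref{thm:module} supplies a Riesz product along a finite-index subgroup for every nontrivial character. Proposition~\ref{p:wiener} applies this to extend to $\Z^d$-actions a theorem of Huang, Jenkinson, Li, and Zhao \cite{HJLZ26} on functions maximized by Haar measure.

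The linear bound in Theorem~\ref{thm:poly} has a consequence for mixing. Put $\T\coloneqq\R/\Z$. An action satisfies the descending chain condition exactly when $\cM$ is finitely generated, and it is then the shift on a closed invariant subgroup of $(\T^k)^{\Z^d}$ for some $k$. We give $(\T^k)^{\Z^d}$ the metric $\sup_n2^{-\abs n}\dist(\xi_n,\eta_n)$. For $0<\beta\le1$, let $\norm\varphi_\beta$ be the larger of the supremum norm and the $\beta$-H\"older constant of $\varphi$.

\begin{thmx}[Exponential mixing at a rate independent of the order]\label{thm:mixing}
Let $X\subseteq(\T^k)^{\Z^d}$ be a closed shift-invariant subgroup on which the shift $\alpha$ has completely positive entropy, and let $0<\beta\le1$. There are $C,c>0$ such that, for every $M\ge1$, every finite $M$-separated set $S$, and all $\beta$-H\"older functions $\varphi_s\colon X\to\R$,
\begin{equation*}
\biggl\lvert\int\prod_{s\in S}\varphi_s\circ\alpha^s\dd m_X-\prod_{s\in S}\int\varphi_s\dd m_X\biggr\rvert
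\le C\abs S\,e^{-cM}\prod_{s\in S}\norm{\varphi_s}_\beta.
\end{equation*}
\end{thmx}

These actions are Bernoulli by a theorem of Rudolph and Schmidt \cite{RS95}, which gives mixing of all orders without a rate. For a single ergodic toral automorphism, exponential decay of correlations is due to Lind \cite{Li82b}.

Our last result shows that the bound on the degrees of the blocks in Theorem~\ref{thm:poly} cannot be dropped. Write $\norm f_1$ for the sum of the absolute values of the coefficients of $f$.

\begin{thmx}[The divisibility property characterises atorality]\label{thm:sharp}
Let $f\in R_d$ be irreducible and toral. For every $p\in R_d$ and every finite set $K\subseteq\Z^d$, there is $q\in R_d$ such that
\begin{equation*}
f\text{ divides }p+q,\qquad K\cap\supp q=\emptyset,\qquad\norm q_\infty\le\tfrac12\norm f_1.
\end{equation*}
Consequently, an irreducible element of $R_d$ has property \ref{D} if and only if it is atoral.
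\end{thmx}

For example, the polynomial \eqref{eq:example} divides polynomials $1+q$ with $\norm q_\infty\le3$ and with $q$ supported arbitrarily far from the origin. By Theorem~\ref{thm:poly}, it divides no nonzero polynomial with coefficients of this size whose terms are \emph{all} sufficiently far from one another.

\subsection{Proof strategy}

To isolate one block in a multiple of $f$, one looks for a sequence on $\Z^d$ that annihilates all multiples of $f$, detects that block, and has small total mass on the others. The Fourier coefficients of a measure on $U(f)$ annihilate the multiples of $f$, and were used in \cite{LS99} to produce homoclinic points. They are not summable, however, and for toral $f$ there is no nonzero summable homoclinic point at all.

We ask instead for summability on a closed half-space. This is enough, since every finite set of blocks has a lowest member. Such sequences come from the complex zeros of $f$ off the unit torus; the connection between these zeros and half-spaces is familiar from the study of expansive subdynamics in \cite{ELMW01}. After a monomial change of variables, we find a branch $x_d=y(x_1,\ldots,x_{d-1})$ of the zero set with $\abs y<1$ over an open subset of $\bS^{d-1}$. We then integrate over that branch against a cutoff function. Blocks far above the lowest one are suppressed by powers of $y$, and blocks far to its side are suppressed by oscillation. A resultant bounds the contribution of the lowest block from below. The polynomials with no such branch depend essentially on at most one variable and are treated separately.

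For Theorem~\ref{thm:sharp}, we first allow the quotient $(p+q)/f$ to have real coefficients outside a finite set. By duality, any obstruction to making $q$ uniformly small would give an integer polynomial that vanishes on $U(f)$ and is not divisible by $f$. Rounding the real coefficients then costs at most $\frac12\norm f_1$.

\subsection{Organisation}

Section~\ref{s:branch} constructs the branch, and Section~\ref{s:blocks} uses it to prove Theorem~\ref{thm:poly}. Section~\ref{s:modules} passes from polynomials to modules, proves Theorems~\ref{thm:module} and~\ref{thm:mixing}, and gives the application of Riesz products. Section~\ref{s:toral}, which does not rely on the others, proves Theorem~\ref{thm:sharp}.

\section{Contracting branches}\label{s:branch}

The aim of this section is Proposition~\ref{p:trichotomy}, which sorts the irreducible polynomials of Theorem~\ref{thm:poly} into three classes.

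\begin{notation}
We write $n=(n',n_d)$ and $x=(x',x_d)$, and $e^{i\theta}\coloneqq(e^{i\theta_1},\ldots,e^{i\theta_{d-1}})$ for $\theta\in\C^{d-1}$. A \emph{change of variables} is the automorphism of $R_d$ induced by an element of $\mathrm{GL}_d(\Z)$. After multiplication by a monomial, we regard $f$ as a polynomial in $x_d$ over $R_{d-1}$ with nonzero constant term. If $f$ is irreducible and has positive degree in $x_d$, then by Gauss's lemma it is irreducible over $\Q(x')$, so its discriminant is a nonzero element of $R_{d-1}$. Recall that a nonzero Laurent polynomial cannot vanish on a nonempty open subset of the unit torus.
\end{notation}

\begin{definition}\label{def:branch}
A \emph{contracting branch} of $f$ consists of a closed cube $J\subseteq\R^{d-1}$ with nonempty interior, a neighbourhood $\Omega=\{\theta\in\C^{d-1}:\dist(\theta,J)<\delta\}$, and a holomorphic function $y\colon\Omega\to\C$, such that:
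\begin{enumerate}[label=\rm{(\roman*)}]
\smallskip
\item $f(e^{i\theta},y(\theta))=0$ on $\Omega$;
\smallskip
\item $e^{-b}\le\abs y\le e^{-a}$ on $\Omega$, for some $0<a\le b$;
\smallskip
\item the leading coefficient of $f$ in $x_d$ does not vanish at $e^{i\theta}$ for $\theta\in J$.
\end{enumerate}
When $d=1$, the sets $J$ and $\Omega$ are single points, and integration over $J$ means evaluation.
\end{definition}

We first find a zero of $f$ whose vector of logarithmic moduli has a rational direction. For $z\in(\C^*)^d$, $\zeta\in\C^*$, and $v\in\Z^d$, put $z\zeta^v\coloneqq(z_1\zeta^{v_1},\ldots,z_d\zeta^{v_d})$.

\begin{lemma}[A zero in a rational direction]\label{lem:rational}
Suppose $f\in R_d$ is irreducible and $\supp f$ is not contained in a line. Then there are a zero $z\in(\C^*)^d$ of $f$, a primitive vector $v\in\Z^d$, and a real $\tau\ne0$ such that $(\log\abs{z_1},\ldots,\log\abs{z_d})=\tau v$ and $\zeta\mapsto f(z\zeta^v)$ is not identically zero.
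\end{lemma}

\begin{proof}
Here $d\ge2$, and we may assume that $f$ has positive degree in $x_d$. Choose a point of $\bS^{d-1}$ at which the leading coefficient, the constant term, and the discriminant are all nonzero. By the implicit function theorem, there is a holomorphic function $\phi$, on a ball in $\C^{d-1}$ with real centre, such that $e^{i\phi(\theta)}$ is a simple root of $f(e^{i\theta},\cdot)$. If $\phi(\theta)\notin\R$ for some real $\theta$, take $z=(e^{i\theta},e^{i\phi(\theta)})$ and $v=(0,\ldots,0,1)$. We may therefore assume that $\phi$ is real at real points.

We claim that $\phi$ is not affine. Suppose $\phi(\theta)=\lambda\cdot\theta+\lambda_0$. Writing $f=\sum_nf_nx^n$, we have
\begin{equation*}
\sum_nf_ne^{in_d\lambda_0}e^{i(n'+n_d\lambda)\cdot\theta}=0.
\end{equation*}
Distinct exponentials are linearly independent, so the sum of $f_ne^{in_d\lambda_0}$ over each line parallel to $(-\lambda,1)$ is zero. Some such line therefore contains two points of $\supp f$, and $(-\lambda,1)$ is parallel to a primitive vector $w\in\Z^d$. Group the terms of $f$ by these lines, so that $f=\sum_jx^{n(j)}h_j(x^w)$ with $h_j\in\Z[t]$. Every $h_j$ vanishes at $e^{iw_d\lambda_0}$, so the $h_j$ have a common irreducible factor $h\in\Z[t]$ with a nonzero root. Then $h(x^w)$ divides $f$. Irreducibility forces $\supp f$ to lie in a line, which is a contradiction.

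Hence there are a real point $\theta_0$ and $u\in\Z^{d-1}$ such that $\psi(\sigma)\coloneqq\phi(\theta_0+\sigma u)$ satisfies $\psi''(0)\ne0$. On a small real interval about $0$, the functions $\sigma\mapsto t^{-1}\operatorname{Im}\psi(\sigma+it)$ converge to $\psi'$ as $t\downarrow0$. For a sufficiently small $t>0$, this continuous function is thus nonconstant, and takes a rational value $r$ at some real $\sigma_0$. Put $\sigma_1\coloneqq\sigma_0+it$ and
\begin{equation*}
z\coloneqq\bigl(e^{i(\theta_0+\sigma_1u)},e^{i\psi(\sigma_1)}\bigr).
\end{equation*}
The vector of logarithmic moduli of $z$ is $-t(u,r)$, a nonzero multiple of a primitive vector $v$.

If $f(z\zeta^v)$ vanished identically, then $e^{i(\psi(\sigma_1)+r\sigma)}$ would be a root of $f(e^{i(\theta_0+(\sigma_1+\sigma)u)},\cdot)$ for every $\sigma\in\C$. A simple root has a unique local continuation, so $\psi(\sigma_1+\sigma)=\psi(\sigma_1)+r\sigma$ for small $\sigma$. This would make $\psi$ affine, contradicting $\psi''(0)\ne0$.
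\end{proof}

\begin{prop}[Three classes of irreducible polynomials]\label{p:trichotomy}
Let $f\in R_d$ be irreducible and not generalised cyclotomic. After a change of variables and multiplication by a unit, at least one of the following holds:
\begin{enumerate}[label=\rm{(\roman*)}]
\smallskip
\item $f$ is a rational prime;
\smallskip
\item $f\in\Z[x_d]$, and $f$ has a root $\gamma\ne0$ with $\abs\gamma_w<1$ for some non-archimedean place $w$ of $\Q(\gamma)$;
\smallskip
\item $f$ has a contracting branch.
\end{enumerate}
\end{prop}

\begin{proof}
Suppose first that $\supp f$ lies in a line. We may then assume that $f\in\Z[x_d]$ and $f(0)\ne0$. If $f$ is constant, (i) holds. If $f$ has a root off $\bS$, then after inverting $x_d$ if necessary it has a root of modulus less than $1$, and this is a constant contracting branch. If all roots lie on $\bS$, then by Kronecker's theorem they are not algebraic integers. A root $\gamma$ then satisfies $\abs\gamma_w>1$ at some non-archimedean place, and inverting $x_d$ gives (ii).

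Otherwise, take $z$ and $v$ from Lemma~\ref{lem:rational}. Choose a basis $w_1,\ldots,w_d$ of $\Z^d$ with $w_j\cdot v=0$ for $j<d$ and $w_d\cdot v=\pm1$, and use the monomials $x^{w_j}$ as new variables. With the appropriate sign, $z$ becomes $(z',z_d)$ with $z'\in\bS^{d-1}$ and $0<\abs{z_d}<1$, and $f(z',\cdot)$ is not identically zero. By Rouch\'e's theorem, $f(x',\cdot)$ has a root in the punctured unit disc for every $x'\in\bS^{d-1}$ near $z'$. Choose such an $x'$ at which the leading coefficient and the discriminant are nonzero. The implicit function theorem gives (iii).
\end{proof}

\section{Isolating the lowest block}\label{s:blocks}

We now prove Theorem~\ref{thm:poly}. Lemma~\ref{lem:lower} shows that a block not divisible by $f$ cannot be too small on a contracting branch. Lemma~\ref{lem:decay} shows that distant monomials in the upper half-space are almost orthogonal to that block.

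\begin{notation}
In the two lemmas below, $f$ is irreducible and $(J,\Omega,y)$ is a fixed contracting branch. Let $J'$ be the cube concentric with $J$ and of half its side. The letters $C$ and $c$ denote positive constants that depend only on $f$ and the branch, and may change from line to line. For $p\in R_d$, put
\begin{equation*}
\wt p(\theta)\coloneqq p(e^{i\theta},y(\theta)),\qquad\theta\in\Omega.
\end{equation*}
If $p$ has size at most $L$, then Definition~\ref{def:branch}~(ii) gives
\begin{equation}\label{eq:upper}
\sup_\Omega\abs{\wt p}\le e^{CL}.
\end{equation}
\end{notation}

\begin{lemma}[A lower bound on the branch]\label{lem:lower}
If $p\in R_d$ has size at most $L$ and is not divisible by $f$, then
$\int_{J'}\abs{\wt p}^2\dd\theta\ge e^{-CL}$.
\end{lemma}

\begin{proof}
The element $P\coloneqq x_d^{\lfloor L\rfloor}p$ is a polynomial in $x_d$ of degree $\ell\le2L$. By Gauss's lemma it is coprime to $f$ in $\Q(x')[x_d]$. The resultant $\rho$ of $f$ and $P$ with respect to $x_d$ is therefore a nonzero element of $R_{d-1}$. Sylvester's determinant shows that $\supp\rho\subseteq[-CL,CL]^{d-1}$. Since $\rho$ has integer coefficients, $\sup_{\bS^{d-1}}\abs\rho\ge1$.

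For a trigonometric polynomial of degree at most $N$ in one variable, the supremum over the circle is at most $e^{CN}$ times the supremum over a fixed arc. This follows from Lagrange interpolation at $2N+1$ equally spaced points of the arc. Applying it in each variable, we find $\theta_0\in J'$ with
\begin{equation*}
\abs{\rho(e^{i\theta_0})}\ge e^{-CL}.
\end{equation*}

Let $A$ be the leading coefficient of $f$, and let $y_1=y(\theta_0),y_2,\ldots,y_k$ be the roots of $f(e^{i\theta_0},\cdot)$. They are bounded independently of $\theta_0$, by Definition~\ref{def:branch}~(iii). Hence
\begin{equation*}
\abs{\rho(e^{i\theta_0})}=\abs{A(e^{i\theta_0})}^\ell\prod_{j=1}^k\abs{P(e^{i\theta_0},y_j)}\le e^{CL}\abs{\wt p(\theta_0)},
\end{equation*}
and so $\abs{\wt p(\theta_0)}\ge e^{-CL}$. By \eqref{eq:upper} and Cauchy's inequalities, the gradient of $\wt p$ on $J$ is at most $e^{CL}$. Thus $\abs{\wt p}\ge\frac12\abs{\wt p(\theta_0)}$ on a subset of $J'$ of measure at least $e^{-CL}$, and the lemma follows.
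\end{proof}

A fixed smooth cutoff would suffice for lacunary independence. To obtain a separation linear in $L$, we let the cutoff depend on the separation.

\begin{lemma}[Decay on a half-space]\label{lem:decay}
For every sufficiently large $M$, there are a smooth function $\eta\colon J\to[0,1]$, equal to $1$ on $J'$, and numbers $\omega(n)\ge0$, indexed by the $n\in\Z^d$ with $n_d\ge0$, such that the following hold:
\begin{enumerate}[label=\rm{(\roman*)}]
\smallskip
\item for every bounded holomorphic function $B$ on $\Omega$ and every $n$ with $n_d\ge0$,
\begin{equation*}
\biggl\lvert\int_J\eta(\theta)B(\theta)\,e^{in'\cdot\theta}y(\theta)^{n_d}\dd\theta\biggr\rvert\le\omega(n)\sup_\Omega\abs B;
\end{equation*}
\item $\displaystyle\sum_{n_d\ge0,\ \abs n\ge M}\omega(n)\le e^{-cM}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $d=1$, take $\omega(n)=e^{-an}$. Suppose $d\ge2$. For each $N\in\N$ there is a smooth $\eta\colon J\to[0,1]$, supported in the interior of $J$ and equal to $1$ on $J'$, with
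\begin{equation*}
\abs{\partial_j^k\eta}\le(CN)^k\quad\text{for }0\le k\le N\text{ and }1\le j<d.
\end{equation*}
This standard cutoff is obtained by convolving the indicator of an intermediate cube with $N$ bump functions of width $c/N$; see \cite[Section~1.4]{Ho90}.

Assume $\sup_\Omega\abs B\le1$. Since $\abs{By^{n_d}}\le e^{-an_d}$ on $\Omega$, Cauchy's inequalities give
$\abs{\partial_j^k(By^{n_d})}\le(CN)^ke^{-an_d}$ on $J$ for $k\le N$. By Leibniz's rule, there is a constant $C_1$ with
\begin{equation*}
\abs{\partial_j^N(\eta By^{n_d})}\le(C_1N)^Ne^{-an_d}.
\end{equation*}
If $n'\ne0$, integrate by parts $N$ times in a variable $\theta_j$ for which $\abs{n_j}=\abs{n'}$. Together with the trivial bound, this gives (i) with
\begin{equation*}
\omega(n)\coloneqq\operatorname{vol}(J)\,e^{-an_d}\min\bigl\{1,\,(C_1N/\abs{n'})^N\bigr\},
\end{equation*}
where the minimum is $1$ when $n'=0$.

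Take $N\coloneqq\lfloor M/(eC_1)\rfloor$, with $M$ so large that $N\ge d$. For $\abs{n'}\ge M$ we have $(C_1N/\abs{n'})^N\le e^{-N}(M/\abs{n'})^d$. As $n'$ ranges over $\Z^{d-1}$, these terms contribute at most $CM^{d-1}e^{-N}$ to the sum in (ii). The remaining terms have $\abs{n'}<M$ and $n_d\ge M$, and contribute at most $CM^{d-1}e^{-aM}$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
There is nothing to prove if $f$ is a unit. Suppose that $f=f_1f_2$ and that the theorem holds for $f_1$ and $f_2$. If $p$ has size at most $L$ and is divisible by $f_1$, then $p/f_1$ has size at most $CL$, with $C$ depending only on $f_1$. For the support, this holds because Newton polytopes add under multiplication. For the coefficients, it follows from Gelfond's inequality $\norm g_\infty\norm h_\infty\le e^D\norm{gh}_\infty$, valid for polynomials $g$ and $h$ when $D$ is the sum of the partial degrees of $gh$; see \cite[Section~1.6]{BG06}. We can therefore apply the theorem for $f_1$ to the blocks $p_s$, and then the theorem for $f_2$ to the blocks $p_s/f_1$.

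It thus suffices to treat irreducible $f$. A change of variables alters sizes and separations by bounded factors, so we may assume that $f$ is in one of the classes of Proposition~\ref{p:trichotomy}.

Let $S$ be $M$-separated, with $M>2L$. Suppose that $f$ divides $\sum_sx^sp_s$ but does not divide every $p_s$. We show that $M\le CL$. Discard the blocks divisible by $f$, and translate a remaining point with least last coordinate to the origin. Then
\begin{equation}\label{eq:lowest}
0\in S,\qquad f\nmid p_0,\qquad s_d\ge0\text{ and }\abs s\ge M\quad\text{for all }s\in S\smallsetminus\{0\}.
\end{equation}

\smallskip
\emph{Case 1: $f$ is a rational prime.} The polynomials $x^sp_s$ have disjoint supports, so $f$ divides $p_0$. This contradicts \eqref{eq:lowest}.

\smallskip
\emph{Case 2: $f\in\Z[x_d]$ has a root $\gamma$ with $0<\abs\gamma_w<1$, where $w$ is non-archimedean.} This is the usual gap argument in one variable (cf.\ \cite{Le99}). By Gauss's lemma, $f$ divides $p$ if and only if $p(x',\gamma)=0$. So for some $k\in\Z^{d-1}$ with $\abs k\le L$, the coefficient $u$ of $(x')^k$ in $p_0(x',\gamma)$ is nonzero. It is the value at $\gamma$ of an element of $R_1$ of size at most $L$. Its absolute value is therefore at most $e^{CL}$ at each of a fixed finite set of places, and at most $1$ at all others. The product formula gives $\abs u_w\ge e^{-CL}$.

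Now consider the coefficient of $(x')^k$ in the identity
\begin{equation*}
\sum_{s\in S}(x')^{s'}\gamma^{s_d}p_s(x',\gamma)=0.
\end{equation*}
A point $s\ne0$ contributes only if $\abs{s'}\le2L<M$, in which case $s_d\ge M$ by \eqref{eq:lowest}. Its contribution has absolute value at most $\abs\gamma_w^{M-L}$ at $w$. The ultrametric inequality gives $e^{-CL}\le\abs\gamma_w^{M-L}$, so $M\le CL$.

\smallskip
\emph{Case 3: $f$ has a contracting branch.} Since $L\ge1$, we may assume that $M$ is large enough for Lemma~\ref{lem:decay}. Every multiple of $f$ vanishes on the branch, so
\begin{equation*}
\wt p_0(\theta)=-\sum_{s\in S\smallsetminus\{0\}}\wt p_s(\theta)\,e^{is'\cdot\theta}y(\theta)^{s_d}.
\end{equation*}
The function $B_0(\theta)\coloneqq\overline{\wt p_0(\bar\theta)}$ is holomorphic on $\Omega$, and is the complex conjugate of $\wt p_0$ on $J$. Multiply the identity by $\eta B_0$ and integrate over $J$. By Lemma~\ref{lem:lower}, Lemma~\ref{lem:decay} with $B=B_0\wt p_s$, \eqref{eq:upper}, and \eqref{eq:lowest},
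\begin{equation*}
e^{-CL}\le\int_J\eta\abs{\wt p_0}^2\dd\theta\le e^{CL}\sum_{s\in S\smallsetminus\{0\}}\omega(s)\le e^{CL-cM}.
\end{equation*}
Hence $M\le CL$, and the theorem follows.
\end{proof}

\section{Entropy, mixing, and Riesz products}\label{s:modules}

In this section we transfer Theorem~\ref{thm:poly} to modules (Proposition~\ref{p:quantitative}) and derive its dynamical consequences.

A prime ideal $\fp\subseteq R_d$ is \emph{associated} with $\cM$ if it is the annihilator of an element of $\cM$. We use two results of Lind, Schmidt, and Ward \cite{LSW90}; see also \cite[Sections~18--20]{Sc95}. In both, entropy with respect to Haar measure agrees with topological entropy.
\begin{enumerate}[label=\rm{(E\arabic*)}]
\smallskip
\item\label{E1} The action dual to $\cM$ has completely positive entropy if and only if the action dual to $R_d/\fp$ has positive entropy for every associated prime $\fp$.
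\smallskip
\item\label{E2} The action dual to $R_d/\fp$ has positive entropy if and only if $\fp=0$, or $\fp=(f)$ with $f$ irreducible and not generalised cyclotomic.
\end{enumerate}

\subsection{From polynomials to modules}

We say that an element of $R_d^k$ has size at most $L$ if each of its entries does.

\begin{prop}[Separated blocks in a module]\label{p:quantitative}
Suppose that $\alpha$ has completely positive entropy, and let $\pi\colon R_d^k\to\cM$ be a module homomorphism. There is $C_0$ with the following property. If $L\ge1$, the finite set $S$ is $C_0L$-separated, the elements $p_s\in R_d^k$ have size at most $L$, and $\sum_{s\in S}x^s\pi(p_s)=0$, then $\pi(p_s)=0$ for every $s\in S$.
\end{prop}

\begin{proof}
Let $\mathcal N$ be the image of $\pi$. It has finitely many associated primes, and each is of the form described in \ref{E2}, by \ref{E1}. The annihilator of any nonzero element of $\mathcal N$ lies in an associated prime. Hence $\mathcal N$ embeds in the direct sum of its localisations $\mathcal N_\fp$ at these primes.

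The local ring $\Lambda\coloneqq(R_d)_\fp$ is a field if $\fp=0$, and a discrete valuation ring if $\fp=(f)\ne0$. So $\mathcal N_\fp$ is a finite direct sum of modules $\Lambda/g\Lambda$, where each $g$ is $0$ or a power of $f$. By unique factorisation, $R_d/(g)$ embeds in $\Lambda/g\Lambda$. After multiplication by a common denominator, which is a unit of $\Lambda$, the image of $\mathcal N$ in $\Lambda/g\Lambda$ lies in $R_d/(g)$. We obtain an embedding
\begin{equation*}
\mathcal N\longrightarrow\bigoplus_{j=1}^rR_d/(g_j),
\end{equation*}
where each $g_j$ is zero or satisfies the hypothesis of Theorem~\ref{thm:poly}.

The composition of $\pi$ with this embedding is induced by a fixed matrix over $R_d$, which takes elements of size at most $L$ to elements of size at most $CL$. Apply Theorem~\ref{thm:poly} in each coordinate with $g_j\ne0$. In the coordinates with $g_j=0$, use the fact that the translated blocks have disjoint supports.
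\end{proof}

The next observation turns lacunary independence into an identity for integrals.

\begin{lemma}[Exact factorisation]\label{lem:factor}
Suppose that $E$ and $M$ satisfy the condition of Definition~\ref{def:LI}. If $S$ is finite and $M$-separated, and each $P_s$ is a linear combination of the characters $\chi_a$ with $a\in E$, then
\begin{equation*}
\int\prod_{s\in S}P_s\circ\alpha^s\dd m_X=\prod_{s\in S}\int P_s\dd m_X.
\end{equation*}
\end{lemma}

\begin{proof}
Expand the product. The term indexed by $(a_s)_{s\in S}$ is a multiple of the character given by $\sum_sx^sa_s$. It has zero integral unless every $a_s$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:module}]
(i)$\Rightarrow$(ii). Given $E=\{a_1,\ldots,a_k\}$, apply Proposition~\ref{p:quantitative} with $L=1$ to the homomorphism that sends the $j$-th basis vector of $R_d^k$ to $a_j$.

\smallskip
(ii)$\Rightarrow$(iii). We argue as in \cite{Li82a}. Choose a continuous $\psi\colon X\to[0,1]$ that equals $1$ off $U$ and has integral less than $1$. Approximating $\psi+\varepsilon$ uniformly within $\varepsilon$, for small $\varepsilon>0$, gives a trigonometric polynomial $P\ge\psi$ with $\kappa\coloneqq\int P\dd m_X\in(0,1)$. Let $M$ correspond to the set of frequencies of $P$. Some coset of $M\Z^d$ meets $F$ in a set $S$ with $\abs S\ge M^{-d}\abs F$. By Lemma~\ref{lem:factor}, the measure in (iii) is at most
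\begin{equation*}
\int\prod_{s\in S}P\circ\alpha^s\dd m_X=\kappa^{\abs S}\le\kappa^{M^{-d}\abs F}.
\end{equation*}

\smallskip
(iii)$\Rightarrow$(i). Let $\fp$ be an associated prime. The dual $Y$ of $R_d/\fp$ is a nontrivial equivariant quotient of $X$, so it inherits (iii). Fix a translation-invariant metric on $Y$, and $\varepsilon>0$ such that $U\coloneqq\{\xi\in Y:\dist(\xi,0)>\varepsilon\}$ is nonempty. The Bowen ball
\begin{equation*}
\{\xi\in Y:\dist(\alpha^n\xi,0)\le\varepsilon\text{ for all }n\in F\}
\end{equation*}
then has Haar measure at most $e^{-c\abs F}$. Every other Bowen ball with the same $F$ and $\varepsilon$ is a translate of this one, so at least $e^{c\abs F}$ of them are needed to cover $Y$. The action on $Y$ thus has positive entropy, and \ref{E1} gives (i).
\end{proof}

\subsection{Multiple mixing}

For Theorem~\ref{thm:mixing}, we approximate H\"older functions by trigonometric polynomials to which Proposition~\ref{p:quantitative} applies.

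\begin{proof}[Proof of Theorem~\ref{thm:mixing}]
Restriction of characters from $(\T^k)^{\Z^d}$ to $X$ is a homomorphism $\pi\colon R_d^k\to\cM$. Take $C_0$ from Proposition~\ref{p:quantitative} and put $L\coloneqq\lfloor M/C_0\rfloor$. Enlarging $C$ disposes of the case $L=0$, so assume $L\ge1$. By homogeneity, assume also that $\norm{\varphi_s}_\beta=1$ for all $s$.

A real H\"older function extends from a subset of a metric space with the same H\"older constant. After truncation, we may therefore regard $\varphi_s$ as a function on $(\T^k)^{\Z^d}$ with $\norm{\varphi_s}_\beta\le1$. Setting to zero the coordinates indexed outside $[-L,L]^d$ changes its value by at most $2^{-\beta L}$.

In each of the remaining $N\coloneqq k(2L+1)^d$ circle coordinates, convolve with the Fej\'er kernel of degree $\lfloor e^L\rfloor$. The mean distance to $0$ under this kernel is $O(Le^{-L})$. By Jensen's inequality, the convolution changes the function by at most $(CNLe^{-L})^\beta$. The result is a trigonometric polynomial $P_s$, whose frequencies have size at most $L$, such that
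\begin{equation*}
\sup\abs{P_s}\le1\quad\text{and}\quad\sup\abs{P_s-\varphi_s}\le Ce^{-cL}.
\end{equation*}
By Proposition~\ref{p:quantitative}, the identity of Lemma~\ref{lem:factor} holds for the restrictions of the $P_s$ to $X$. Replacing the $P_s$ by the $\varphi_s$, one at a time, changes each side by at most $C\abs Se^{-cL}$ in total. Since $L\ge M/(2C_0)$, the theorem follows.
\end{proof}

\subsection{Riesz products}

For a single ergodic endomorphism, the next result is due to Huang, Jenkinson, Li, and Zhao \cite{HJLZ26}. We follow their argument, with Theorem~\ref{thm:module} in place of Lind's theorem. Riesz products on general compact abelian groups go back to \cite{HZ66}.

\begin{prop}[Haar measure and the Wiener algebra]\label{p:wiener}
Suppose that $\alpha$ has completely positive entropy, and that the continuous function $\varphi\colon X\to\R$ has absolutely summable Fourier coefficients. If $m_X$ maximizes $\int\varphi\dd\nu$ among $\alpha$-invariant probability measures $\nu$, then so does every such measure.
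\end{prop}

\begin{proof}
Fix $a\in\cM\smallsetminus\{0\}$ and $\sigma\in\bS$, and put $u\coloneqq\operatorname{Re}(\sigma\chi_a)$. Let $M$ correspond to $E=\{0,\pm a,\pm2a\}$ in Definition~\ref{def:LI}. The elements $x^na$ are distinct, since $x^na=a$ with $n\ne0$ would give $x^{Mn}a-a=0$. Moreover, each element of $\cM$ has at most one representation as a finite sum $\sum_{s\in M\Z^d}x^sb_s$ with $b_s\in\{0,\pm a\}$.

For $0<t\le1$, the finite subproducts of
\begin{equation*}
\prod_{s\in M\Z^d}(1+t\,u\circ\alpha^s)
\end{equation*}
are therefore probability densities whose Fourier coefficients stabilise. They converge weakly to a probability measure $\mu_t$ invariant under $M\Z^d$. The Fourier coefficient of $\mu_t$ at an element represented with $j$ nonzero terms has modulus at most $t^j$, and it is zero at elements with no representation.

The average $\nu_t$ of the measures $\alpha^n_*\mu_t$, over $n\in\{0,\ldots,M-1\}^d$, is $\alpha$-invariant. By absolute convergence of the Fourier series of $\varphi$,
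\begin{equation*}
\int\varphi\dd\nu_t=\int\varphi\dd m_X+tM^{-d}\operatorname{Re}\Bigl(\sigma\sum_{n\in\Z^d}\wh\varphi(-x^na)\Bigr)+O(t^2).
\end{equation*}
Since $m_X$ is maximizing, and $a$ and $\sigma$ are arbitrary, $\wh\varphi$ sums to zero over every nonzero orbit in $\cM$. For an invariant $\nu$, the function $b\mapsto\int\chi_b\dd\nu$ is constant on orbits. Hence $\int\varphi\dd\nu=\wh\varphi(0)=\int\varphi\dd m_X$.
\end{proof}

\section{Failure of divisibility for toral polynomials}\label{s:toral}

It remains to prove Theorem~\ref{thm:sharp}. We identify real Laurent polynomials with finitely supported elements of the real Banach space $c_0\coloneqq c_0(\Z^d)$, whose dual is $\ell^1(\Z^d)$. For $w\in\ell^1(\Z^d)$, the series $W(z)\coloneqq\sum_nw_nz^{-n}$ defines a continuous function on $\bS^d$, and
\begin{equation}\label{eq:fW}
f(z)W(z)=\sum_{n\in\Z^d}\langle x^nf,w\rangle\,z^{-n}.
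\end{equation}
Torality enters only through the following lemma. The last step of its proof is the argument by which \cite{LSV13} excludes summable homoclinic points.

\begin{lemma}[Approximation by partly integral multiples]\label{lem:duality}
Let $f\in R_d$ be irreducible and toral, and let $B\subseteq\Z^d$ be finite. Let $G$ be the group of products $fg$, where $g$ is a real Laurent polynomial with $g_n\in\Z$ for all $n\in B$. Then the closure of $G$ in $c_0$ contains $R_d$.
\end{lemma}

\begin{proof}
The real multiples of $f$ are dense in $c_0$. Indeed, if $w\in\ell^1(\Z^d)$ annihilates them, then $fW=0$ by \eqref{eq:fW}, and $W=0$ because $U(f)$ is nowhere dense. Let $V$ be the closed linear span of $\{x^nf:n\notin B\}$. The sum of $V$ and the span of $\{x^nf:n\in B\}$ is closed and dense, so $V$ has finite codimension. Since $V\subseteq\overline G$, the quotient $\overline G/V$ is a closed subgroup of the finite-dimensional space $c_0/V$.

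Suppose that some $p\in R_d$ is not in $\overline G$. In a finite-dimensional real vector space, a closed subgroup can be separated from any point outside it by a continuous character. So there is a linear functional on $c_0/V$ that is integer-valued on $\overline G/V$ but not at the image of $p$. It is given by some $w\in\ell^1(\Z^d)$, and
\begin{equation*}
\langle x^nf,w\rangle=0\ \text{ for }n\notin B,\qquad
\langle x^nf,w\rangle\in\Z\ \text{ for }n\in B,\qquad
\langle p,w\rangle\notin\Z.
\end{equation*}
By \eqref{eq:fW}, the function $fW$ agrees on $\bS^d$ with an element $r\in R_d$. This $r$ vanishes on $U(f)$, so torality gives $r=fh$ with $h\in R_d$. Then $W=h$ off $U(f)$, and hence on all of $\bS^d$. Every $w_n$ is therefore an integer, contradicting $\langle p,w\rangle\notin\Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Enlarge $K$ so that it contains $\supp p$, and put
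\begin{equation*}
B\coloneqq\{n-k:n\in K,\ k\in\supp f\}.
\end{equation*}
By Lemma~\ref{lem:duality}, there is a real Laurent polynomial $g$, with integer coefficients on $B$, such that $\norm{fg-p}_\infty<\frac12$. Obtain $g^*\in R_d$ by rounding each coefficient of $g$ to a nearest integer, and set $q\coloneqq fg^*-p$. Then $q\in R_d$ and $f$ divides $p+q$.

For $n\in K$, the coefficient $(fg)_n$ involves only coefficients of $g$ on $B$, and rounding leaves these unchanged. So $q_n=(fg-p)_n$ is an integer of modulus less than $\frac12$, and is zero. For every $n\in\Z^d$,
\begin{equation*}
\abs{q_n}\le\norm{fg-p}_\infty+\norm f_1\norm{g^*-g}_\infty<\tfrac12+\tfrac12\norm f_1.
\end{equation*}
As $q_n$ and $\norm f_1$ are integers, this gives $\abs{q_n}\le\frac12\norm f_1$.

Taking $p=1$ and $K=[-M,M]^d\cap\Z^d$, for arbitrary $M$, shows that \ref{D} fails for $H=\norm f_1$. Conversely, irreducible atoral polynomials have property \ref{D} by the theorem of Lind and Schmidt \cite{LS24}.
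\end{proof}

\end{document}
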